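\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathbb W^{\phi,p}(\Omega)}

\title[Nonlocal equations of general order]{A short proof of regularity for nonlocal equations of general order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B65, 47G20, 46E35}
\keywords{Nonlocal equation; general order; Harnack inequality; Sobolev-Poincar\'e inequality}

\begin{document}

\begin{abstract}
Ok and Song proved a Sobolev-Poincar\'e inequality, local boundedness, H\"older regularity and Harnack inequalities for nonlocal equations of $p$-Laplace type with kernels of general order. We give a short, self-contained proof of all these results, with constants that stay bounded as the order tends to $1$. The Sobolev-Poincar\'e inequality follows, with a better constant, by subdividing segments and truncating. The Harnack inequality and the weak Harnack inequality, in its full range of exponents, follow from one absorption argument. No Riesz potentials, Moser iteration, or lemmas of Krylov-Safonov, John-Nirenberg or Bombieri-Giusti type are used.
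\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\Omega
\end{equation}
on a bounded domain $\Omega\subset\R^n$. Here $1<p<\infty$, and $K$ is measurable and symmetric with
\begin{equation}\label{kernel}
\Lambda^{-1}J(|x-y|)\le K(x,y)\le\Lambda J(|x-y|)\quad\text{a.e.},\qquad J(t)\coloneqq\frac{\phi(t)}{t^{n+p}},
\end{equation}
for some $\Lambda\ge1$. The function $\phi$ prescribes the order of the equation. The choice $\phi(t)=t^{(1-s)p}$ gives the fractional $p$-Laplacian, while $\phi(t)\approx|\log t|^{-\gamma}$ near $0$, with $\gamma>1$, gives an order above every $s<1$.

For kernels of fractional order, the De Giorgi-Nash-Moser theory is due to Kassmann \cite{Kas} when $p=2$, and to Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16} and Cozzi \cite{Coz} for all $p$. Ok and Song \cite{OS} extended it to general $\phi$. Their proof starts from a Sobolev-Poincar\'e inequality, derived from a pointwise potential estimate and the Hardy-Littlewood-Sobolev inequality. It continues with four energy estimates, two De Giorgi iterations, a weak Harnack inequality with a small exponent (for whose proof they refer to the covering method of \cite{DKP14,Coz}), an iteration over radii and a finite Moser iteration. For related operators, the covering method has been replaced by Moser iteration together with the John-Nirenberg or Bombieri-Giusti lemma; see \cite{CK,Gar}. Liu and Tian \cite{LT} recently obtained an endpoint weak Harnack inequality for nearly critical kernels, using the weak Harnack inequality of \cite{OS} as an input.

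Our aim is a simpler proof of the theorems of \cite{OS}. It has three parts.

First, subdividing segments shows that the energy controls differences at every scale. This gives a Faber-Krahn inequality, and truncation turns it into the Sobolev-Poincar\'e inequality (Theorem~\ref{thm.SP}). The subdivision goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Pon}. The truncation method is Maz'ya's; see \cite{BCLS}, \cite{SV} for its fractional form, and \cite{MM} for levels chosen by rearrangement. A related rearrangement inequality on $\R^n$ appears in \cite{LT}.

Second, one convexity inequality, a variant of \cite[Lemma~3.1]{DKP16}, yields the two energy estimates we need. Both are of the kind found in \cite{Kas,DKP14,DKP16}. In the one for supersolutions we keep the exterior term of favorable sign, so no separate tail estimate is required. That supersolutions control their own tails is also exploited in \cite{KW}. There is one De Giorgi iteration, for local boundedness, and the lower bound for supersolutions follows from it in the manner of Moser \cite{Mos}.

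Third, and this is the main shortcut, we show that a reverse H\"older inequality for one pair of exponents, together with a bound on the mean oscillation of the logarithm, already gives a Harnack inequality (Lemma~\ref{lem.abs}). The argument is the same for solutions and supersolutions, and it reaches the desired exponent directly. It takes the place of the lemma of Bombieri and Giusti \cite{BG}, which needs reverse H\"older inequalities for a whole range of exponents and radii. The absorption over shrinking balls is in the spirit of Simon \cite{Sim}.

\subsection{Assumptions and main results}
The hypotheses are those of \cite{OS}. The function $\phi:(0,\infty)\to(0,\infty)$ is measurable and
\begin{equation}\label{Dini}
\Phi(t)\coloneqq\int_0^t\phi(\tau)\,\frac{d\tau}{\tau}<\infty\quad\text{for all }t>0.
\end{equation}
Moreover, there are $0<s<\tilde s$ and $L\ge1$ such that, for $t>0$ and $\lambda\ge1$,
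\begin{align}
\phi(\lambda t)&\le L\lambda^{(1-s)p}\phi(t),\label{adec}\\
\phi(\lambda t)&\ge L^{-1}\lambda^{(1-\tilde s)p}\phi(t).\label{ainc}
\end{align}

Put $\Psi(t)\coloneqq\Phi(t)/t^p$. For a ball $B=B_r(x_0)$ and $0<t<\infty$ we write
\[
\|f\|_{t,B}\coloneqq\Big(\fint_B|f|^t\,dx\Big)^{1/t},\qquad
\tail(f;B)\coloneqq\Big(\frac1{\Psi(r)}\int_{\R^n\setminus B}|f(y)|^{p-1}J(|y-x_0|)\,dy\Big)^{1/(p-1)},
\]
and $\|f\|_{\infty,B}\coloneqq\sup_B|f|$. Suprema and infima are essential ones.

Let $\mathcal C_\Omega\coloneqq(\Omega\times\R^n)\cup(\R^n\times\Omega)$ and $A(t)\coloneqq|t|^{p-2}t$. The space $\W$ consists of the measurable $f:\R^n\to\R$ with $f|_\Omega\in L^p(\Omega)$ and $\iint_{\mathcal C_\Omega}|f(x)-f(y)|^pJ(|x-y|)\,dx\,dy<\infty$. A function $u\in\W$ is a \emph{weak subsolution} to \eqref{eq} if
\[
\iint_{\mathcal C_\Omega}A(u(x)-u(y))(\zeta(x)-\zeta(y))K(x,y)\,dx\,dy\le0
\]
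for all nonnegative $\zeta\in\W$ vanishing outside $\Omega$. It is a \emph{weak supersolution} if $-u$ is a weak subsolution, and a \emph{weak solution} if it is both.

The next four statements are \cite[Theorems~1.2--1.5]{OS}. In each of them \eqref{kernel}--\eqref{ainc} are assumed, all balls are centered at $x_0$, and the constants depend only on $n,p,s,\tilde s,\Lambda,L$ unless we say otherwise.

\begin{theorem}[Local boundedness]\label{thm.bdd}
If $u$ is a weak subsolution, $B_r\subset\Omega$ and $0<\varepsilon\le1$, then
\begin{equation}\label{sup}
\sup_{B_{r/2}}u\le c_b\,\varepsilon^{-\frac{n(p-1)}{sp^2}}\|u_+\|_{p,B_r}+\varepsilon\tail(u_+;B_{r/2}).
\end{equation}
Weak solutions are locally bounded, and satisfy \eqref{sup} with $|u|$ in place of $u$ and $u_+$.
\end{theorem}

\begin{theorem}[H\"older regularity]\label{thm.hol}
There is $\alpha\in(0,1)$ such that every weak solution $u$ belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$ and, for $B_r\subset\Omega$ and $0<\rho\le r/2$,
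\begin{equation}\label{hol}
\osc_{B_\rho}u\le c\Big(\frac\rho r\Big)^\alpha\big[\|u\|_{p,B_r}+\tail(u;B_{r/2})\big].
\end{equation}
\end{theorem}

\begin{theorem}[Harnack inequality]\label{thm.har}
If $u$ is a weak solution, $u\ge0$ in $B_R\subset\Omega$ and $0<r\le R/2$, then
\[
\sup_{B_r}u\le c\inf_{B_r}u+c\Big(\frac{\Psi(R)}{\Psi(r)}\Big)^{1/(p-1)}\tail(u_-;B_R).
\]
\end{theorem}

\begin{theorem}[Weak Harnack inequality]\label{thm.wh}
Let $\bar t\coloneqq n(p-1)/(n-sp)$ if $sp<n$, and $\bar t\coloneqq\infty$ otherwise. If $u$ is a weak supersolution, $u\ge0$ in $B_R\subset\Omega$, $0<r\le R/2$ and $0<t<\bar t$, then
\[
\|u\|_{t,B_r}\le c\inf_{B_r}u+c\Big(\frac{\Psi(R)}{\Psi(r)}\Big)^{1/(p-1)}\tail(u_-;B_R),
\]
where $c$ depends also on $t$.
\end{theorem}

In \cite{OS} the left-hand side of the last estimate is taken over $B_{r/2}$.

\begin{remark}
Condition \eqref{adec} persists, with the same $L$, when $s$ is replaced by any $s_0\in(0,s)$. The theorems therefore apply with $s_0$, and their constants then do not depend on $s\in[s_0,1)$. This is the stability as $s\nearrow1$ established in \cite{OS}.
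\end{remark}

Section~\ref{sec2} collects elementary facts about the kernel, and Section~\ref{sec3} proves the Sobolev-Poincar\'e inequality. The energy estimates and Theorem~\ref{thm.bdd} are in Section~\ref{sec4}. The other three theorems are proved in Section~\ref{sec5}. The references serve only for attribution, and no result from them is used.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Constants $c\ge1$ may change from line to line. We write $f_\pm\coloneqq\max\{\pm f,0\}$ and $(f)_B\coloneqq\fint_Bf\,dx$, and $\lambda B$ is the ball concentric with $B$ with $\lambda$ times its radius. For a ball $B$ of radius $r$, set
\[
\E(v;B)\coloneqq\frac1{\Psi(r)}\fint_B\int_B|v(x)-v(y)|^pJ(|x-y|)\,dy\,dx,
\]
and let $W^{\phi,p}(B)$ be the space of $v\in L^p(B)$ with $\E(v;B)<\infty$.

\subsection{Kernel estimates}
By \eqref{adec}, $\Phi(t)\ge L^{-1}\phi(t)\int_0^t(\tau/t)^{(1-s)p}\,d\tau/\tau$. Hence \eqref{Dini} forces $s<1$, and $\phi\le Lp\,\Phi$. Since $\Phi$ is increasing and inherits \eqref{adec},
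\begin{equation}\label{Psi}
\lambda^{-p}\Psi(t)\le\Psi(\lambda t)\le L\lambda^{-sp}\Psi(t)\qquad(\lambda\ge1).
\end{equation}
In polar coordinates, $\int_{|h|<r}|h|^pJ(|h|)\,dh=c(n)\Phi(r)$, and $\int_{|h|>r}J(|h|)\,dh\le c\,\phi(r)/r^p$ by \eqref{adec}. Thus
\begin{equation}\label{levy}
\int_{\R^n}\min\{1,|h|/r\}^pJ(|h|)\,dh\le c\Psi(r),\qquad\text{and so}\quad\tail(1;B)\le c .
\end{equation}
With $N\coloneqq n+p\max\{1,\tilde s\}$, conditions \eqref{adec} and \eqref{ainc} give
\begin{equation}\label{J}
J(t')\le L\delta^{-N}J(t)\qquad\text{if }0<\delta\le1\text{ and }t'\ge\delta t.
\end{equation}
Let $B=B_r(z)$ and $0<\delta<1$. For $x\in(1-\delta)B$ and $y\notin B$ we have $\delta|y-z|\le|x-y|\le2|y-z|$. So for a.e.\ $x\in(1-\delta)B$,
\begin{equation}\label{tailK}
c^{-1}\tail(f;B)^{p-1}\le\frac1{\Psi(r)}\int_{\R^n\setminus B}|f(y)|^{p-1}K(x,y)\,dy\le c\delta^{-N}\tail(f;B)^{p-1}.
\end{equation}
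If $u\in\W$ and $B\subset\Omega$, then $\int_{\R^n}|u(x)-u(y)|^pK(x,y)\,dy<\infty$ for a.e.\ $x\in\frac12B$. Since $|u(y)|^{p-1}\le c(1+|u(x)|^p+|u(x)-u(y)|^p)$, it follows from \eqref{levy} and \eqref{tailK} that $\tail(u;B)<\infty$.

\subsection{Test functions}
Let $u\in\W$, let $g:\R\to[0,\infty)$ be Lipschitz, and let $\eta:\R^n\to[0,1]$ be Lipschitz and vanish outside a ball $B\subset\Omega$. Then $\zeta\coloneqq g(u)\eta^p$ belongs to $\W$, by \eqref{levy} and the bound
\[
|\zeta(x)-\zeta(y)|\le\operatorname{Lip}(g)|u(x)-u(y)|+p\,g(u(x))|\eta(x)-\eta(y)|.
\]
For a weak subsolution $u$ and such a $\zeta$, the symmetry of $K$ gives
\begin{equation}\label{weak}
\int_B\int_BA(u(x)-u(y))(\zeta(x)-\zeta(y))K\,dy\,dx\le2\int_B\zeta(x)\int_{\R^n\setminus B}A(u(y)-u(x))K\,dy\,dx.
\end{equation}
The left-hand side will be estimated with the following inequality.

\begin{lemma}\label{lem.alg}
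For $\beta>0$, $\theta\in[0,1]$ and $a,b\ge0$,
\[
(1-\theta)^{p-1}(a^p-\theta^\beta b^p)\ge(1-\theta)^{p-1}(1-\theta^{\beta/2})a^p-c(p,\beta)\,\theta^\beta|a-b|^p.
\]
\end{lemma}

\begin{proof}
We may assume $0<\theta<1$. Let $\mu\coloneqq\theta^{\beta/(2p-2)}$. By convexity, $b^p\le\mu^{1-p}a^p+(1-\mu)^{1-p}|a-b|^p$. Now use $\theta^\beta\mu^{1-p}=\theta^{\beta/2}$ and $1-\theta\le\max\{1,(2p-2)/\beta\}(1-\mu)$.
\end{proof}

\section{Sobolev-Poincar\'e inequalities}\label{sec3}

In this section only \eqref{Dini} and \eqref{adec} are assumed, and the constants depend only on $n$, $p$ and $L$.

\begin{theorem}\label{thm.SP}
Let $p<q<\infty$ with $1/q\ge1/p-s/n$. For every ball $B$ and every $v\in W^{\phi,p}(B)$,
\[
\|v-(v)_B\|_{q,B}^p\le c\,q^{p-1}\E(v;B).
\]
\end{theorem}

For $sp<n$ and $q=np/(n-sp)$ the constant is $c(n-sp)^{1-p}$. This gives \cite[Theorem~3.1]{OS}, without the additional factor $s^{-p}$ there and without \eqref{ainc}. For $sp\ge n$ it gives \cite[Corollary~3.3]{OS}. We deduce the theorem from a Faber-Krahn inequality.

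\begin{lemma}\label{lem.FK}
If $v\in W^{\phi,p}(B)$ and $|\{v\ne0\}|\le a|B|$ with $0<a\le1/2$, then
\[
\fint_B|v|^p\,dx\le c\,a^{sp/n}\E(v;B).
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, and put
\[
g(h)\coloneqq\int_{B\cap(B-h)}|v(x+h)-v(x)|^p\,dx,\qquad G(t)\coloneqq\int_{|h|<t}g(h)\,dh.
\]
Let $\ell\in\mathbb N$. Since $B$ is convex, cutting the segment $[x,x+\ell h]$ into $\ell$ equal parts gives $g(\ell h)\le\ell^pg(h)$. Hence $G(\ell\tau)\le\ell^{n+p}G(\tau)$. Taking $\ell=\lceil t/\tau\rceil$, we get $G(t)\le(2t/\tau)^{n+p}G(\tau)$ for $0<\tau\le t$. Integrate this against $\phi(\tau)\,d\tau/\tau$ over $(0,t)$ and use Fubini's theorem:
\[
\Phi(t)G(t)\le(2t)^{n+p}\int_{\R^n}g(h)\int_{|h|}^\infty J(\tau)\,\frac{d\tau}\tau\,dh\le c\,t^{n+p}\int_{\R^n}g(h)J(|h|)\,dh.
\]
The last step holds because $J(\tau)\le L(|h|/\tau)^nJ(|h|)$ for $\tau\ge|h|$, by \eqref{adec}. The last integral equals $|B|\Psi(r)\E(v;B)$. So \eqref{Psi} yields
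\begin{equation}\label{G}
G(t)\le c\,t^n(t/r)^{sp}|B|\,\E(v;B)\qquad\text{for }0<t\le2r.
\end{equation}

Choose $t\coloneqq2r(2a)^{1/n}$. For $x\in B$, the set $B\cap B_t(x)$ contains the ball $x+\frac t{2r}(B-x)$, of measure $2a|B|$. So $v$ vanishes on a part of $B\cap B_t(x)$ of measure at least $a|B|$, and
\[
a|B|\int_B|v|^p\,dx\le\int_B\int_{B\cap B_t(x)}|v(x)-v(y)|^p\,dy\,dx=G(t).
\]
Now apply \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.SP}]
Let $\mu$ be a median of $v$ on $B$. Since $\|v-(v)_B\|_{q,B}\le2\|v-\mu\|_{q,B}$, it suffices to estimate $f\coloneqq(v-\mu)_\pm$. For $j\ge1$ let $k_j$ be the least $k\ge0$ with $|\{f>k\}|\le2^{-j}|B|$, so that $k_1=0$. Put
\[
f_j\coloneqq\min\{(f-k_j)_+,\,k_{j+1}-k_j\},\qquad b_j\coloneqq2^{-j/q}(k_{j+1}-k_j).
\]
The function $f_j$ vanishes off a set of measure at most $2^{-j}|B|$, and equals $k_{j+1}-k_j$ on a set of measure at least $2^{-j-1}|B|$. Lemma~\ref{lem.FK} gives
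\[
b_j^p\le c\,2^{j(1-sp/n-p/q)}\E(f_j;B)\le c\,\E(f_j;B).
\]
As $\sum_j|f_j(x)-f_j(y)|\le|v(x)-v(y)|$, we obtain $\sum_jb_j^p\le c\,\E(v;B)$. Splitting $\{f>0\}$ into the sets $\{k_j<f\le k_{j+1}\}$, we also have
\[
\fint_Bf^q\,dx\le\sum_{j\ge1}2^{-j}k_{j+1}^q=\sum_{j\ge1}\Big(\sum_{i=1}^j2^{-(j-i)/q}b_i\Big)^q.
\]
Define $\nu>1$ by $1/\nu=1-1/p+1/q$. Then $\sum_{i\ge0}2^{-i\nu/q}\le(1-2^{-1/q})^{-1}\le2q$, and Young's inequality for convolutions of sequences gives
\[
\|f\|_{q,B}^p\le(2q)^{p/\nu}\sum_jb_j^p\le c\,q^{p-1}\E(v;B).\qedhere
\]
\end{proof}

\section{Fundamental estimates}\label{sec4}

From now on \eqref{kernel}--\eqref{ainc} are in force. The first estimate is for subsolutions.

\begin{lemma}\label{lem.sub}
Let $u$ be a weak subsolution, and let $B_\rho\subset B_\sigma\subset\Omega$ be concentric with $\sigma/2\le\rho<\sigma$. For $k\ge0$ and $v\coloneqq(u-k)_+$,
\[
\E(v;B_\rho)\le c\Big(\frac\sigma{\sigma-\rho}\Big)^N\Big[\fint_{B_\sigma}v^p\,dx+\tail(u_+;B_\sigma)^{p-1}\fint_{B_\sigma}v\,dx\Big].
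\]
\end{lemma}

\begin{proof}
Let $\delta\coloneqq(\sigma-\rho)/(2\sigma)$. Take a cut-off function $\eta$ with Lipschitz constant $1/(\delta\sigma)$ that equals $1$ on $B_\rho$ and $0$ outside $(1-\delta)B_\sigma$. We use \eqref{weak} on $B_\sigma$ with $\zeta\coloneqq v\eta^p$.

On the left, it suffices by symmetry to consider pairs with $u(x)\ge u(y)$ and $v(x)>0$. Either $u(x)-u(y)=v(x)-v(y)$ or $\zeta(y)=0$. In both cases, with $\theta\coloneqq v(y)/v(x)$,
\begin{align*}
A(u(x)-u(y))(\zeta(x)-\zeta(y))&\ge v(x)^p(1-\theta)^{p-1}\big(\eta(x)^p-\theta\eta(y)^p\big)\\
&\ge\tfrac12|v(x)-v(y)|^p\eta(x)^p-c\,v(x)^p|\eta(x)-\eta(y)|^p.
\end{align*}
Here we used Lemma~\ref{lem.alg} with $\beta=1$, and $1-\theta^{1/2}\ge(1-\theta)/2$. By \eqref{levy}, the last term contributes at most $c\delta^{-p}\Psi(\sigma)\int_{B_\sigma}v^p\,dx$.

On the right, $A(u(y)-u(x))\le u_+(y)^{p-1}$ wherever $\zeta(x)>0$. By \eqref{tailK}, this side is at most $c\delta^{-N}\Psi(\sigma)\tail(u_+;B_\sigma)^{p-1}\int_{B_\sigma}v\,dx$. Divide by $|B_\rho|\Psi(\rho)$ and use \eqref{Psi}.
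\end{proof}

The second estimate is for supersolutions. It treats logarithms, powers and tails together.

\begin{lemma}\label{lem.super}
Let $w$ be a weak supersolution, $2B\subset\Omega$ and $d>0$. If $w\ge d$ in $2B$ and $\tail(w_-;2B)\le d$, then
\begin{gather}
\E(\log w;B)+\tail(w_+;2B)^{p-1}\fint_Bw^{1-p}\,dx\le c,\label{log}\\
\E(w^{q/p};B)\le c\fint_{2B}w^q\,dx\qquad\text{for }0<q<p-1,\label{pow}
\end{gather}
where the constant in \eqref{pow} depends also on $q$.
\end{lemma}

\begin{proof}
Let $0\le q<p-1$ and $\beta\coloneqq p-1-q$, and let $\rho$ be the radius of $B$. Take a cut-off function $\eta$ with Lipschitz constant $2/\rho$ that equals $1$ on $B$ and $0$ outside $\frac32B$. We apply \eqref{weak} to $-w$ on $2B$, with $\zeta\coloneqq\max\{w,d\}^{-\beta}\eta^p$.

On the left, let $w(x)>w(y)$ and $\theta\coloneqq w(y)/w(x)$. By Lemma~\ref{lem.alg},
\begin{align*}
A(w(x)-w(y))(\zeta(y)-\zeta(x))&=w(x)^q\,\theta^{-\beta}(1-\theta)^{p-1}\big(\eta(y)^p-\theta^\beta\eta(x)^p\big)\\
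&\ge w(x)^q\big[c^{-1}|\log\theta|^p\eta(y)^p-c|\eta(x)-\eta(y)|^p\big].
\end{align*}
Indeed, $\theta^{-\beta}(1-\theta)^{p-1}(1-\theta^{\beta/2})/|\log\theta|^p$ is positive and continuous on $(0,1)$, with limits $\infty$ at $0$ and $\beta/2$ at $1$. By \eqref{levy}, the negative term contributes at most $c\Psi(\rho)\int_{2B}w^q\,dx$.

On the right, we use that for $a>0$ and $b\in\R$,
\[
A(a-b)\le c\,(a^{p-1}+b_-^{p-1})-(b_+/2)^{p-1},
\]
as one checks separately for $b\le0$, $0<b\le2a$ and $b>2a$. Together with \eqref{levy}, \eqref{tailK} and $\tail(w_-;2B)\le w(x)$, this gives for a.e.\ $x\in\frac32B$
\[
\int_{\R^n\setminus2B}A(w(x)-w(y))K\,dy\le\Psi(2\rho)\big[c\,w(x)^{p-1}-c^{-1}\tail(w_+;2B)^{p-1}\big].
\]
Inserting both bounds in \eqref{weak}, we find
\begin{multline*}
\frac1{\Psi(\rho)}\fint_B\int_B\max\{w(x),w(y)\}^q\Big|\log\frac{w(x)}{w(y)}\Big|^pJ(|x-y|)\,dy\,dx\\
+\tail(w_+;2B)^{p-1}\fint_Bw^{-\beta}\,dx\le c\fint_{2B}w^q\,dx.
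\end{multline*}
For $q=0$ this is \eqref{log}. For $q>0$ it implies \eqref{pow}, because $a^{q/p}-b^{q/p}\le a^{q/p}\log(a/b)$ when $a\ge b>0$.
\end{proof}

\subsection{Local boundedness}

\begin{proof}[Proof of Theorem~\ref{thm.bdd}]
Let $k>0$ satisfy $k\ge\varepsilon\tail(u_+;B_{r/2})$, and set $\kappa\coloneqq sp/n$. For $i\ge0$ put
\[
\sigma_i\coloneqq(1+2^{-i})\frac r2,\qquad v_i\coloneqq\big(u-(1-2^{-i})k\big)_+,\qquad Y_i\coloneqq\fint_{B_{\sigma_i}}(v_i/k)^p\,dx.
\]
We have $v_{i+1}\le v_i$, and $v_i\ge2^{-i-1}k$ wherever $v_{i+1}>0$. Therefore
\[
a_i\coloneqq\frac{|B_{\sigma_{i+1}}\cap\{v_{i+1}>0\}|}{|B_{\sigma_{i+1}}|}\le c\,2^{ip}Y_i,\qquad\fint_{B_{\sigma_i}}v_{i+1}\,dx\le c\,2^{ip}kY_i.
\]
Also $\tail(u_+;B_{\sigma_i})\le ck/\varepsilon$ by \eqref{Psi}. Lemmas~\ref{lem.FK} and~\ref{lem.sub} now give
\[
Y_{i+1}\le c\,a_i^\kappa\big[k^{-p}\E(v_{i+1};B_{\sigma_{i+1}})+Y_{i+1}\big]\le c_*\varepsilon^{1-p}b^iY_i^{1+\kappa},\qquad b\coloneqq2^{N+p+p\kappa}.
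\]
The term $Y_{i+1}$ in the bracket, which is at most $cY_i$, covers the case $a_i>1/2$.

If $c_*\varepsilon^{1-p}Y_0^\kappa\le b^{-1/\kappa}$, induction gives $Y_i\le b^{-i/\kappa}Y_0\to0$, and so $u\le k$ in $B_{r/2}$. Since $Y_0=k^{-p}\|u_+\|_{p,B_r}^p$, this condition holds as soon as $k\ge c_b\varepsilon^{-(p-1)/(p\kappa)}\|u_+\|_{p,B_r}$ for a suitable $c_b$. This proves \eqref{sup}. For a weak solution, apply \eqref{sup} to $\pm u$ and recall that the tails are finite.
\end{proof}

\section{Expansion of positivity}\label{sec5}

In the next two lemmas, $w$ is a weak supersolution, $D\subset\Omega$ is a ball and $d>0$, and we assume
\begin{equation}\label{H}
w\ge d\ \text{ in }D,\qquad\tail(w_-;B)\le d\ \text{ for every ball }B\subset D.
\end{equation}
We fix $t\in(0,\bar t)$. If $w$ is a weak solution, we also allow $t=\infty$. Constants may depend on $t$, but not on $d$ or $D$. For a ball $B\subset D$, let
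\[
m(B)\coloneqq\exp\Big(\fint_B\log w\,dx\Big).
\]

\begin{lemma}\label{lem.pos}
There is $q=q(n,p,s,t)\in(0,p]$ with $q<t$ such that, whenever $2B\subset D$,
\begin{gather}
\fint_B\Big|\log\frac w{m(B)}\Big|\,dx\le c,\label{BMO}\\
m(B)\le c\inf_{\frac12B}w,\label{low}\\
\|w\|_{t,B}\le c\|w\|_{q,2B}.\label{RH}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{BMO} follows from \eqref{log}, Theorem~\ref{thm.SP} and H\"older's inequality.

For \eqref{low}, let $M>0$ and $k\coloneqq e^{-M}m(B)$. We claim that $w\ge k/2$ in $\frac12B$ if $M$ is a large enough constant. This is clear if $k\le d$, so let $k>d$. By \eqref{BMO}, $|B\cap\{w<k\}|\le c|B|/M$. Hence the weak subsolution $k-w$ satisfies $\|(k-w)_+\|_{p,B}\le cM^{-1/p}k$. Since $(k-w)_+\le k+w_-$, we also have $\tail((k-w)_+;\frac12B)\le ck$ by \eqref{levy} and \eqref{H}. Theorem~\ref{thm.bdd} gives
\[
k-\inf_{\frac12B}w\le c\Big(\varepsilon^{-\frac{n(p-1)}{sp^2}}M^{-1/p}+\varepsilon\Big)k.
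\]
Choosing first $\varepsilon$ small and then $M$ large proves the claim.

For \eqref{RH} with $t<\bar t$, note that $(1-sp/n)t<p-1$. So we can choose $q$ with
\[
\max\{0,(1-sp/n)t\}<q<\min\{t,p-1\}.
\]
The exponent $tp/q$ is then admissible in Theorem~\ref{thm.SP}, and \eqref{pow} gives
\[
\|w\|_{t,B}^q=\|w^{q/p}\|_{tp/q,B}^p\le c\,\E(w^{q/p};B)+c\fint_Bw^q\,dx\le c\fint_{2B}w^q\,dx.
\]
For $t=\infty$, take $q=p$. Theorem~\ref{thm.bdd} gives $\sup_Bw\le c\|w\|_{p,2B}+\tail(w_+;B)$. By \eqref{log} on $\frac12B$ and Jensen's inequality,
\[
\tail(w_+;B)\le c\Big(\fint_{\frac12B}w^{1-p}\,dx\Big)^{-1/(p-1)}\le c\fint_{\frac12B}w\,dx\le c\|w\|_{p,2B}.\qedhere
\]
\end{proof}

The equation plays no further role in the following absorption argument.

\begin{lemma}\label{lem.abs}
If $16B\subset D$, then $\|w\|_{t,B}\le c\inf_Bw$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Q}
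Q(B)\coloneqq\fint_B\Big(\frac w{m(B)}\Big)^q\,dx\le c\qquad\text{whenever }8B\subset D.
\end{equation}
Let $M>0$. By \eqref{BMO}, the set $B\cap\{w>e^Mm(B)\}$ has measure at most $c|B|/M$. H\"older's inequality on this set and \eqref{RH} give
\[
\fint_Bw^q\,dx\le e^{qM}m(B)^q+cM^{q/t-1}\fint_{2B}w^q\,dx.
\]
Cover $2B$ by $c(n)$ balls centered in $2B$, each with half the radius of $B$. One of them, $B'$, satisfies $\fint_{2B}w^q\,dx\le c\fint_{B'}w^q\,dx$. Both $B$ and $B'$ lie in $3B$, so \eqref{BMO} on $3B$ shows that $m(B')\le c\,m(3B)\le c\,m(B)$. Thus $Q(B)\le e^{qM}+cM^{q/t-1}Q(B')$. Since $q<t$, we can fix $M$, independently of $B$, so that
\[
Q(B)\le e^{qM}+2^{-n-1}Q(B').
\]
As $8B'\subset6B\subset D$, this step can be repeated. After $j$ steps we reach a ball $B^{(j)}\subset D$ of measure $2^{-jn}|B|$. Since $m(B^{(j)})\ge d$,
\[
Q(B)\le2e^{qM}+2^{-j(n+1)}Q(B^{(j)})\le2e^{qM}+\frac{2^{-j}}{d^q|B|}\int_Dw^q\,dx.
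\]
The last integral is finite because $q\le p$. Letting $j\to\infty$ proves \eqref{Q}.

If $16B\subset D$, then \eqref{RH}, \eqref{Q} and \eqref{low} give, in this order,
\[
\|w\|_{t,B}\le c\|w\|_{q,2B}\le c\,m(2B)\le c\inf_Bw.\qedhere
\]
\end{proof}

\subsection{Nonlocal Harnack inequalities}

\begin{proof}[Proof of Theorems~\ref{thm.har} and~\ref{thm.wh}]
Take $t=\infty$ for Theorem~\ref{thm.har}. Put
\[
D\coloneqq B_{3r/2}(x_0),\qquad T\coloneqq\Big(\frac{\Psi(R)}{\Psi(r)}\Big)^{1/(p-1)}\tail(u_-;B_R(x_0)).
\]
If $B_\rho(z)\subset D$, then $\Psi(r)\le c\Psi(\rho)$ by \eqref{Psi}, and $|y-z|\ge|y-x_0|/4$ for $y\notin B_R(x_0)$. Since $u_-=0$ in $B_R(x_0)$, \eqref{J} gives $\tail(u_-;B_\rho(z))\le c_1T$. So $w\coloneqq u+d$ satisfies \eqref{H} for every $d>c_1T$.

Lemma~\ref{lem.abs} applies to each ball $B^z\coloneqq B_{r/32}(z)$ with $z\in B_r(x_0)$. If $z,z'\in B_r(x_0)$ and $|z-z'|\le r/32$, then $B^z\cap B^{z'}$ contains a ball of radius $r/64$, and hence
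\[
\inf_{B^{z'}}w\le c\|w\|_{t,B^z}\le c\inf_{B^z}w.
\]
Any two points of $B_r(x_0)$ are joined by $64$ such steps, so all these infima are comparable. Covering $B_r(x_0)$ by $c(n)$ balls $B^{z_i}$, we conclude that
\[
\|u\|_{t,B_r(x_0)}\le c\max_i\|w\|_{t,B^{z_i}}\le c\min_i\inf_{B^{z_i}}w\le c\inf_{B_r(x_0)}u+cd.
\]
Let $d\searrow c_1T$.
\end{proof}

\subsection{H\"older regularity}
We show that a weighted sum of the oscillation and a tail decays geometrically. A similar quantity is the excess functional of \cite{KMS}.

\begin{proof}[Proof of Theorem~\ref{thm.hol}]
Let $\tau\in(0,1/2]$, to be chosen below, and let $\nu\coloneqq sp/(p-1)$. For $j\ge0$ set $r_j\coloneqq\tau^jr/2$ and
\[
I_j=[a_j,b_j]\coloneqq\Big[\inf_{B_{r_j}}u,\ \sup_{B_{r_j}}u\Big],\qquad\omega_j\coloneqq b_j-a_j,\qquad e_j\coloneqq\tail(\dist(u,I_j);B_{r_j}).
\]
These are finite by Theorem~\ref{thm.bdd}. By \eqref{Psi}, $(\Psi(r_j)/\Psi(r_{j+1}))^{1/(p-1)}\le c\tau^\nu$. Apply Theorem~\ref{thm.har}, with radii $r_{j+1}$ and $r_j$, to $u-a_j$ and to $b_j-u$. Adding the results gives
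\[
\omega_j+\omega_{j+1}\le c(\omega_j-\omega_{j+1})+c\tau^\nu e_j.
\]
Moreover, $\dist(u,I_{j+1})\le\omega_j+\dist(u,I_j)$, and the last function vanishes in $B_{r_j}$. Using \eqref{levy}, we obtain constants $\theta\in(0,1)$ and $c_2\ge1$, independent of $\tau$, such that
\[
\omega_{j+1}\le\theta\omega_j+c_2\tau^\nu e_j,\qquad e_{j+1}\le c_2\omega_j+c_2\tau^\nu e_j.
\]
Put $\theta'\coloneqq(1+\theta)/2$ and $\delta\coloneqq(1-\theta)/(2c_2)$. Choose $\tau$ with $2c_2\tau^\nu\le\theta'\delta$, and then $\alpha\in(0,1)$ with $\theta'\le\tau^\alpha$. It follows that
\[
\omega_{j+1}+\delta e_{j+1}\le\tau^\alpha(\omega_j+\delta e_j),\qquad\text{and so}\qquad\omega_j\le\tau^{\alpha j}(\omega_0+e_0).
\]
By \eqref{levy} and Theorem~\ref{thm.bdd}, $\omega_0+e_0\le c[\|u\|_{p,B_r}+\tail(u;B_{r/2})]$. Taking $j$ with $r_{j+1}<\rho\le r_j$ proves \eqref{hol}.

Finally, apply \eqref{hol} on the balls $B_{r/2}(x)$ with $x\in B_{r/8}(x_0)$. The bracket on the right is bounded uniformly in $x$, because \eqref{Psi} and \eqref{J} give $\tail(u;B_{r/4}(x))\le c\tail(u;B_{r/8}(x_0))$. Hence $u$ has a representative in $C^{0,\alpha}_{\rm loc}(\Omega)$.
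\end{proof}

\end{document}
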